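\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\Mu}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Branching beyond jumps of the corank]{Branching of sub-Riemannian geodesics beyond jumps of the corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the branching of regular abnormal geodesics into geodesics that need not be regular. Besides jumps of the corank we find a second mechanism, which occurs for an open set of rank-two distributions in every dimension $n\ge4$. We also determine all ranks and steps for which branching is equivalent to a jump, and for which every geodesic is smooth, both for manifolds and for Carnot groups. In particular, there are non-smooth branching geodesics in manifolds of step three and in Carnot groups of step four.
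\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two geodesics branch when they share an initial arc and then separate. This never happens on a Riemannian manifold, and much of the theory of optimal transport on metric spaces assumes that it does not happen. Mietton and Rizzi \cite{MR} discovered that it does occur in sub-Riemannian geometry. They showed that a normal geodesic branches into another normal one exactly at the times where the corank of its initial arcs jumps. Rizzi, Sigalotti and Tedesco \cite{RST} proved the same criterion for regular abnormal geodesics in rank two. Both theorems require the second geodesic, which we call the \emph{branch}, to be of the same type as the first. Some restriction is needed: starting from the non-smooth minimizers of \cite{CJ+}, Rossi, Schiavoni Piazza and Socionovo \cite{RSS} built branching geodesics in real-analytic manifolds and in Carnot groups. Minimizers of lower regularity, one of them in a Carnot group of rank two and step five, were then found by Cavallucci, Le Donne and Nicolussi Golo \cite{CLN}. All these real-analytic examples have step at least five.

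Here we remove the restriction on the type of the branch. In rank two, each abnormal lift of a smooth geodesic has a Legendre function, whose zeros are the times where the lift is not regular. Theorem~\ref{thm:main} shows that, if these functions have no multiple zeros, jumps account for \emph{every} branching time of a regular abnormal geodesic. (Jumps are understood locally, and normal multipliers are counted together with abnormal ones.) At a double zero there is a second mechanism, governed by an explicit ratio $m$ of Lie brackets. If $m>12$ and the first bracket is not horizontal, a one-parameter family of non-smooth geodesics branches off. The number $12$ is the exact threshold for branches having contact of order greater than two. We do not characterize the branches of lower contact at a double zero, nor branching at zeros of order three or more.

Section~\ref{sec:examples} contains examples. The first one is stable: in each dimension $n\ge4$ there is an open set of rank-two distributions which, for every metric, have branching geodesics that are not $C^3$ (Theorem~\ref{thm:open}). So neither non-branching nor smoothness of geodesics is generic in rank two. In rank at least three both are generic, because generic structures have no abnormal minimizers \cite{CJT}.

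In Section~\ref{sec:range} we find the whole range of ranks and steps in which branching is equivalent to a jump, with no hypothesis on either geodesic. For manifolds it consists of step at most two, and of rank two and step three (Theorem~\ref{thm:manifolds}). For Carnot groups it consists of step at most three, and of rank two and step four (Theorem~\ref{thm:carnot}). These are also the exact ranges in which all geodesics are smooth, and in which real-analytic structures are non-branching. The positive halves of these two theorems follow from known arguments; what is new is that they fail in all the remaining cases. In particular, the smoothness theorem for Carnot groups of step three \cite{TY,LLMV} is sharp.

The length minimality of our curves is proved in Section~\ref{sec:opt}. There we extend the theorem of Liu and Sussmann \cite{LS} on short regular abnormal arcs to arcs passing through a double zero of the Legendre function. As in \cite{LS}, the proof weighs a quadratic constraint against the time that a competitor spends moving backwards. Three other ideas come from earlier work. The use of an area coordinate to produce fractional powers is due to \cite{CLN}. The loss of uniqueness for the Jacobi equation at a zero of the Legendre function was studied in \cite{AB}. Our treatment of simple zeros follows \cite{BCJPS}.

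\section{Preliminaries}\label{sec:prel}

Our general reference is \cite{ABB}. Let $M$ be a smooth $n$-manifold, $\Delta$ a bracket-generating distribution of constant rank $r\ge2$, and $g$ a metric on $\Delta$. We write $\Delta_k(q)$ for the span at $q$ of the brackets of length at most $k$ of sections of $\Delta$, and $\Delta_k^\perp$ for its annihilator. The step is at most $s$ if $\Delta_s=TM$. A \emph{geodesic} is a unit-speed horizontal curve which is length-minimizing near each time.

Since our questions are local, we use an orthonormal frame $X_1,\dots,X_r$. We set $X_v=\sum v_iX_i$ for $v\in\R^r$, and
\[
h_{i_1\dots i_k}(\lambda)=\langle\lambda,[X_{i_1},\dots,[X_{i_{k-1}},X_{i_k}]\dots]\rangle,\qquad\lambda\in T^*M.
\]
A \emph{multiplier} of a unit-speed curve $\dot\gamma=X_u(\gamma)$ is a pair $(\lambda(\cdot),\nu)$, where $\nu\in\R$ and $\lambda(\cdot)$ is a lift of $\gamma$ to $T^*M$, such that almost everywhere
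\begin{equation}\label{eq:mult}
\dot\lambda=\sum u_i\vec h_i(\lambda),\qquad h_i(\lambda)=\nu u_i\quad(i=1,\dots,r).
\end{equation}
The lift is \emph{normal} if $\nu=1$, and \emph{abnormal} if $\nu=0$ and $\lambda\ne0$. Abnormal lifts do not depend on the frame, the metric or the parametrization. The dimension of their span is the \emph{corank}. A curve with abnormal lifts and no normal one is \emph{strictly abnormal}. We use the following known facts.

\begin{itemize}
\item[(P1)] Every length minimizer has a nonzero multiplier. Normal lifts are integral lines of $\vec H$, where $H=\frac12\sum h_i^2$, and the integral lines in $\{H=\frac12\}$ project to geodesics \cite{ABB}.
\item[(P2)] A strictly abnormal length minimizer has an abnormal lift which lies in $\Delta_2^\perp$ (Goh condition) and satisfies $\langle\lambda(t),[[X_{u(t)},X_v],X_v]\rangle\ge0$ for a.e.\ $t$ and all $v$ (generalized Legendre condition) \cite{AS}, \cite[Chapter 12]{ABB}.
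\item[(P3)] Let $r=2$. Then all abnormal lifts lie in $\Delta_2^\perp$. Put $\mathcal R=\Delta_2^\perp\setminus\Delta_3^\perp$ and $\h=(-h_{212},h_{112})$. On an interval where an abnormal lift of a geodesic stays in $\mathcal R$, one has $u=\pm\h/|\h|$ with a constant sign. The lift is then an integral line of one of two opposite smooth fields $\pm\vec G$ on $\mathcal R$ \cite[Section 3]{RST}. The projections of these integral lines are called \emph{regular abnormal}, and they are geodesics \cite{LS}.
\item[(P4)] If the control of a geodesic has one-sided limits at an interior time $\tau$, they are equal \cite{HL}. (Opposite limits would give $d(\gamma(\tau-t),\gamma(\tau+t))=o(t)$.)
\end{itemize}

\subsection{Branching and jumps}

Let $\gamma:[0,T]\to M$ be a geodesic and $\tau\in(0,T)$. The multipliers of an arc of $\gamma$ form a vector space of dimension at most $n+1$, and restriction to a subarc is injective. Hence the spaces of multipliers on $[\tau-\delta,\tau+\delta]$ and on $[\tau-\delta,\tau]$ do not depend on $\delta$, for small $\delta>0$. We denote them by $\Mu_\tau\subset\Mu_\tau^-$.

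\begin{definition}
The geodesic $\gamma$ has a \emph{jump} at $\tau$ if $\Mu_\tau\ne\Mu_\tau^-$. It \emph{branches} at $\tau$ if there is a geodesic $\bar\gamma:[0,\tau+\varepsilon_0]\to M$, called a \emph{branch}, which agrees with $\gamma$ on $[0,\tau]$ but on no interval $[0,\tau+\varepsilon]$ with $\varepsilon>0$.
\end{definition}

A discontinuity at $\tau$ of the corank of $\gamma|_{[0,t]}$, which is the condition of \cite{MR,RST}, is a jump. If the structure and $\gamma$ are real-analytic there are no jumps, by analytic continuation in \eqref{eq:mult}. The next lemma is the local form of the arguments of \cite{MR,RST}.

\begin{lemma}\label{lem:basic}
Let $\gamma$ be a geodesic and $\tau$ an interior time.
\begin{itemize}
\item[(i)] Suppose that near $\tau$ the geodesic is normal, or that $r=2$ and it is regular abnormal. If $\gamma$ has a jump at $\tau$, it has a branch which is normal or regular abnormal near $\tau$.
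\item[(ii)] Suppose that $\gamma$ has no jump at $\tau$, and let $\bar\gamma$ be a branch at $\tau$. Then $\bar\gamma$ is strictly abnormal on every small neighborhood of $\tau$. Each of its abnormal lifts agrees for $t\le\tau$ with an abnormal lift $\mu\in\Mu_\tau$ of $\gamma$. If $r=2$, then $\mu(\tau)\in\Delta_3^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Add to the given normal or regular multiplier a small nonzero multiple of an element of $\Mu_\tau^-\setminus\Mu_\tau$. The sum is in $\Mu_\tau^-\setminus\Mu_\tau$. Either it is normal up to a factor, or it is abnormal and belongs to $\mathcal R$ at time $\tau$. Continue it past $\tau$ along $\vec H$ or $\pm\vec G$. The projection is a geodesic. It cannot agree with $\gamma$ on a right neighborhood of $\tau$, since the sum is not in $\Mu_\tau$.

(ii) A multiplier of $\bar\gamma$ near $\tau$ restricts to an element of $\Mu_\tau^-=\Mu_\tau$. So it agrees for $t\le\tau$ with a multiplier of $\gamma$. If it were normal, or abnormal and in $\mathcal R$ at time $\tau$, the two lifts would solve the same Cauchy problem by (P1) or (P3). Then $\bar\gamma=\gamma$ near $\tau$, a contradiction.
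\end{proof}

\section{Regular abnormal geodesics and their branches}\label{sec:regular}

In this section $r=2$. Let $\gamma$ be a smooth immersed horizontal arc through a point $q$. A chart $(t,y,z)\in\R\times\R\times\R^{n-2}$ centered at $q$ is \emph{adapted} if $\gamma$ is the oriented $t$-axis and $\Delta$ is spanned by
\begin{equation}\label{eq:chart}
X=\partial_y,\qquad Y=\partial_t+f(t,y,z)\cdot\partial_z,
\end{equation}
with $f(t,0,z)=0$. This frame need not be orthonormal. To obtain such a chart, take a frame $X,Y_0$ with $\gamma$ an integral line of $Y_0$, and a parametrized transversal $\Sigma$ to $\Delta$ at $q$. In the coordinates $e^{yX}e^{tY_0}\Sigma(z)$ we have $X=\partial_y$, and $Y_0=\partial_t$ on $\{y=0\}$. It remains to remove the $\partial_y$ component of $Y_0$ and to divide by its $\partial_t$ component.

Fix an adapted chart and a row vector $p_0\ne0$. Evaluating at $(t,0,0)$, we put
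\[
b(t)=f_y,\qquad B(t)=p_0f_y,\qquad \ell(t)=p_0f_{yy},\qquad a(t)=p_0f_{yz}.
\]
The covector $\mu=p_0\,dz$ is an abnormal lift of $\gamma$ if and only if $B\equiv0$, and all abnormal lifts have this form. We call $\ell=\langle\mu,[X,[X,Y]]\rangle$ the \emph{Legendre function}. An abnormal lift belongs to $\mathcal R$ exactly where $\ell\ne0$. Also, $b(0)\ne0$ if and only if $\Delta_2(q)\ne\Delta(q)$.

\begin{definition}
We say that $\ell$ has a \emph{double zero} at $q$ if $\ell(0)=\ell'(0)=0\ne\ell''(0)$. In this case, with $V=[X,Y]$, we set
\[
m=\frac{2\,(ab'-a'b)(0)}{\ell''(0)}=\frac{2\,\langle\mu,[[Y,V],V](q)\rangle}{\langle\mu,[Y,[Y,[X,V]]](q)\rangle}.
\]
If $m>12$, we denote by $\beta>2$ the positive root of $(\beta+1)(\beta+2)=m$.
\end{definition}

The statements below hold with $m$ computed in any adapted chart.

\subsection{Abnormal graphs}

For a small continuous function $y(t)$, let $(z,p)$ solve
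\begin{equation}\label{eq:zp}
z'=f(t,y,z),\qquad p'=-p\,f_z(t,y,z),
\end{equation}
with $z(0)=0$ and $p(0)=p_0$. Put $\Phi[y]=p\,f_y(t,y,z)$. When $y$ is $C^1$, we call the horizontal curve $(t,y(t),z(t))$ the \emph{graph} of $y$. By \eqref{eq:mult}, its abnormal lifts are the curves $p\,dz-(pf)\,dt$ for which $\Phi[y]\equiv0$. We write $\|y\|_t$ for the maximum of $|y|$ between $0$ and $t$.

\begin{lemma}\label{lem:volterra}
Let $K(t,\sigma)=a(t)b(\sigma)-a(\sigma)b(t)$. Then
\[
\Phi[y](t)=B(t)+\ell(t)y(t)+\int_0^tK(t,\sigma)y(\sigma)\,d\sigma+N[y](t),
\]
where $N[0]=0$ and $|N[y](t)-N[\tilde y](t)|\le C(\|y\|_t+\|\tilde y\|_t)\|y-\tilde y\|_t$.
\end{lemma}

\begin{proof}
The map $y\mapsto\Phi[y](t)$ is smooth on a small ball for the norm $\|\cdot\|_t$. By Gronwall's lemma its second differential is bounded, uniformly for small $t$. Since $f$ vanishes on $\{y=0\}$, the linearization of \eqref{eq:zp} at $y=0$ is $\delta z'=by$, $\delta p'=-ay$. The linearization of $\Phi$ is $\ell y+a\,\delta z+\delta p\,b$, which gives the formula.
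\end{proof}

At a double zero we rescale $p_0$ so that $\ell(t)=t^2+O(t^3)$; this does not change $m$. Then $K(t,\sigma)=-m(t-\sigma)+O(t^2)$ for $|\sigma|\le|t|$. The equation $\Phi[y]=0$ becomes
\begin{equation}\label{eq:fixed}
y=m\mathcal Vy+\mathcal E[y],\qquad \mathcal Vy(t)=\frac1{t^2}\int_0^t(t-\sigma)y(\sigma)\,d\sigma,
\end{equation}
where $\mathcal E[0]=-B/t^2$ and
\begin{equation}\label{eq:error}
|\mathcal E[y](t)-\mathcal E[\tilde y](t)|\le C\Big(|t|+\frac{\|y\|_t+\|\tilde y\|_t}{t^2}\Big)\|y-\tilde y\|_t.
\end{equation}

\subsection{Geodesics through a double zero}

In the next proposition $\gamma$ is only required to be abnormal up to a finite order. This is what will give stability under perturbations. We write $t_+=\max\{t,0\}$.

\begin{proposition}\label{prop:family}
Suppose that $b(0)\ne0$, that $\ell$ has a double zero with $m>12$, and that $B(t)=O(|t|^{\beta'+2})$ for some $\beta'>\beta$. Then for each $c\in\R$ there is a $C^2$ function
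\[
y_c(t)=c\,t_+^\beta+o(|t|^\beta),
\]
defined near $0$, whose germ on $\{t\le0\}$ does not depend on $c$ and vanishes if $B\equiv0$. For every metric on $\Delta$, the graph of $y_c$ is length-minimizing near $t=0$ and is regular abnormal for $t\neq0$.
\end{proposition}

\begin{proof}
\emph{Existence.} Fix $\theta$ with $\beta<\theta<\min\{\beta',\beta+1,2\beta-2\}$. On $[0,\varepsilon]$ we look for $y=ct^\beta+v$, with $v$ continuous and in the unit ball of the norm $\sup t^{-\theta}|v(t)|$. Since $m\mathcal Vt^\beta=t^\beta$, equation \eqref{eq:fixed} reads
\[
v=m\mathcal Vv+\mathcal E[ct^\beta+v].
\]
The operator $m\mathcal V$ has norm $m/((\theta+1)(\theta+2))<1$. By \eqref{eq:error}, the second term is $O(t^{\beta'}+t^{\beta+1}+t^{2\beta-2})=o(t^\theta)$, and its Lipschitz constant is $O(\varepsilon+\varepsilon^{\beta-2})$. So for small $\varepsilon$ the right side is a contraction of the ball. On $[-\varepsilon,0]$ we argue in the same way with $c=0$; the solution there is zero if $B\equiv0$. This defines $y=y_c$.

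\emph{Regularity.} By \eqref{eq:zp}, $z'$ and $p'$ are $O(|t|^\beta)$, so $z$ and $p-p_0$ are $O(|t|^{\beta+1})$. Hence
\[
\bar\ell:=p\,f_{yy}(t,y,z)=\ell+O(|t|^\beta)=t^2+o(t^2).
\]
The implicit function theorem, applied to $pf_y=0$, and \eqref{eq:zp} show that $y$ is smooth for $t\ne0$. The lift is regular there. Differentiating $pf_y=0$ gives
\[
\bar\ell\,y'+\Psi(t,y,z,p)=0,\qquad \Psi=p\,(f_{yt}+f_{yz}f-f_zf_y).
\]
At $(t,0,0,p_0)$ one has $\Psi=B'$, $\Psi_t=B''$ and $\Psi_y=\ell'$. As $B$ is smooth, $B'=O(|t|^{\beta+1})$ and $B''=O(|t|^\beta)$. Along the solution we therefore have
\[
\Psi=O(|t|^{\beta+1}),\qquad\Psi_t=O(|t|^\beta),\qquad\Psi_y=O(|t|).
\]
Thus $y'=O(|t|^{\beta-1})$, and so $\bar\ell'=O(|t|)$. A second differentiation gives
\[
\bar\ell\,y''=-(\bar\ell'+\Psi_y)y'-\Psi_t-\Psi_zz'-\Psi_pp'=O(|t|^\beta).
\]
Hence $y''=O(|t|^{\beta-2})$ and $y$ is $C^2$.

\emph{Minimality.} We verify the hypothesis of Theorem~\ref{thm:opt}. Choose a smooth row vector $e(t)$ with $eb=1$, and consider the symmetric form
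\[
Q_0=-a\otimes e-e\otimes a+(ab)\,e\otimes e.
\]
It satisfies $Q_0(b,\cdot)=-a$. Differentiating this identity and evaluating on $b$, we get $Q_0'(b,b)=ab'-a'b$, which equals $m>0$ at $t=0$. Let $\Pi(t)$ be a smooth positive semidefinite form with kernel $\R b(t)$. For a large constant $\Lambda$, the form $Q=Q_0+\Lambda t\Pi$ satisfies
\begin{equation}\label{eq:Q}
a+Q(b,\cdot)\equiv0,\qquad Q'(0)\text{ is positive definite}.
\end{equation}
Now denote the solution constructed above by $(\bar y,\bar z,p)$. Put $w=y-\bar y(t)$, $Z=z-\bar z(t)$, and
\[
S(t,z)=p(t)Z+\tfrac12Q(t)(Z,Z).
\]
With $\delta f=f(t,y,z)-f(t,\bar y,\bar z)$, we have
\[
YS=p'Z+p\,\delta f+\tfrac12Q'(Z,Z)+Q(\delta f,Z).
\]
The terms linear in $(w,Z)$ cancel, because $p'=-pf_z$ and $pf_y=0$. Moreover $(\bar y,\bar z,p-p_0)=o(t^2)$, and $f_z$, $f_{zz}$ vanish on $\{y=0\}$. Therefore, as $t\to0$,
\[
YS=\tfrac12\bar\ell\,w^2+w\big(a+Q(b,\cdot)+o(t^2)\big)Z+\tfrac12\big(Q'(0)+o(1)\big)(Z,Z)+O(|w|^3+|Z|^3).
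\]
By \eqref{eq:Q}, near the origin this gives $\frac14t^2w^2-C|w|^3\le YS\le C(w^2+|Z|^2)$, as required.
\end{proof}

\subsection{Branching into arbitrary geodesics}

We call a branch \emph{osculating} if, in an adapted chart at $\gamma(\tau)$, it is the graph of a $C^1$ function $y=O(|t|^\theta)$ for some $\theta>2$. Every branch of class $C^{2,\alpha}$ with $\alpha>0$ is osculating. In the following theorem, ``lift'' means an abnormal lift of $\gamma$ defined near $\tau$, and zeros are taken at $q=\gamma(\tau)$.

\begin{theorem}\label{thm:main}
Let $\gamma$ be a geodesic in a sub-Riemannian manifold of rank two which is regular abnormal, or normal, near an interior time $\tau$.
\begin{itemize}
\item[(i)] There is a branch at $\tau$ which is normal or regular abnormal near $\tau$ if and only if $\gamma$ has a jump at $\tau$.
\item[(ii)] Suppose that no lift has $\ell(0)=\ell'(0)=0$. Then $\gamma$ branches at $\tau$ if and only if it has a jump at $\tau$.
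\item[(iii)] Suppose that $\Delta_2(q)\ne\Delta(q)$ and that some lift has a double zero with $m>12$. Then $\gamma$ has a one-parameter family of osculating branches at $\tau$. They are $C^2$, are not $C^\infty$, and are regular abnormal on each side of $\tau$.
\item[(iv)] Suppose that $\Delta_2(q)\ne\Delta(q)$ and that no lift has $\ell(0)=\ell'(0)=\ell''(0)=0$. Then $\gamma$ has an osculating branch at $\tau$ if and only if it has a jump at $\tau$ or some lift has a double zero with $m>12$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is Lemma~\ref{lem:basic}. Part (iii) is Proposition~\ref{prop:family} with $B\equiv0$ and $c\ne0$; note that $y_c$ vanishes for $t\le0$ and is not flat at $0$, so it is not smooth. The branches in (i) are smooth near $\tau$, so the ``if'' statements in (ii) and (iv) follow.

For the converses, assume that there is no jump, and let $\bar\gamma$ be a branch with control $u$. Let $\bar\mu$ be an abnormal lift of $\bar\gamma$ near $\tau$, and let $\mu=p_0\,dz$ be the lift of $\gamma$ given by Lemma~\ref{lem:basic}(ii). Then $\ell(0)=0$. It suffices to prove two claims.

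\smallskip
\emph{Claim 1: $\ell'(0)=0$.}

Suppose not. Choose the orthonormal frame so that $\gamma$ is an integral line of $X_2$. Along $\bar\mu$ we have
\[
\dot\h=Au,\qquad A=\begin{pmatrix}-h_{1212}&-h_{2212}\\ h_{1112}&h_{2112}\end{pmatrix},
\]
and $h_{1212}=h_{2112}$ by the Jacobi identity. Along $\mu$ the functions $h_{212}$ and $h_{2212}$ vanish, and $h_{112}$ is a nonvanishing multiple of $\ell$. Hence $A(\tau)$ has eigenvalues $\pm k$ with $k>0$.

Let $\delta$ be small, and let $(t_0,t_1)$ be a component of $\{\h(\bar\mu)\ne0\}$ in $(\tau,\tau+\delta)$. Then $\h=0$ at $t_0$. By (P3), $u=\sigma\h/|\h|$ on $(t_0,t_1)$ with a constant sign $\sigma$. The coordinates $\xi_\pm$ of $\h$ in an eigenbasis of $\sigma A(\tau)$ satisfy
\begin{equation}\label{eq:saddle}
\dot\xi_\pm=\pm k\,\xi_\pm/|\h|+O(t-\tau).
\end{equation}
So $\xi_+^2-\xi_-^2$ is strictly increasing on $(t_0,t_1)$. It follows that $|\xi_-|<|\xi_+|$ there, and that $t_1=\tau+\delta$. Since $A$ is invertible, $\h$ cannot vanish on an interval. Thus such a component exists, and $t_0=\tau$. Now \eqref{eq:saddle} gives $|\xi_+|\ge(t-\tau)/C$ and $|\xi_-|\le C(t-\tau)^2$. Therefore $u$ has a right limit at $\tau$, and by (P4) the curve $\bar\gamma$ is $C^1$ near $\tau$.

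In the adapted chart, $\bar\gamma$ is then the graph of a function $y=o(t)$ with $\Phi[y]=0$. We have $B\equiv0$, $|\ell(t)|\ge|t|/C$ and $K=O(t)$. Lemma~\ref{lem:volterra} gives, for $t>0$,
\[
|y(t)|\le C\big(t+\|y\|_t/t\big)\|y\|_t=o(1)\,\|y\|_t.
\]
Hence $y=0$ near $0$, and $\bar\gamma$ is not a branch.

\smallskip
\emph{Claim 2: if the zero is double and $\bar\gamma$ is osculating, then $m>12$.}

Suppose that $m\le12$, and let $\bar\gamma$ be the graph of $y=O(|t|^\theta)$ with $\theta>2$. Put $\phi=t^2\mathcal Vy$ and $D=t\,d/dt$. Since $\phi''=y$, equation \eqref{eq:fixed} reads
\[
(D-\nu_1)(D-\nu_2)\phi=t^2\mathcal E[y],
\]
where $\nu_1,\nu_2$ are the roots of $\nu(\nu-1)=m$. Their real parts are at most $4<\theta+2$. If $\psi=O(t^{\theta+2})$ and $(D-\nu_i)\psi=\chi$, then $\psi=t^{\nu_i}\int_0^t\sigma^{-\nu_i-1}\chi\,d\sigma$. We apply this to $(D-\nu_2)\phi$ and then to $\phi$. Writing $|y|_\theta=\sup_{(0,\varepsilon]}t^{-\theta}|y|$ and using \eqref{eq:fixed} and \eqref{eq:error}, we obtain
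\[
|y|_\theta\le C\,|\mathcal E[y]|_\theta\le C(\varepsilon+\varepsilon^{\theta-2})\,|y|_\theta,
\]
with $C$ independent of $\varepsilon$. Again $y=0$ near $0$, a contradiction.
\end{proof}

\begin{remark}
For a regular abnormal geodesic, the hypothesis of (ii) holds whenever short arcs around $\tau$ have corank one. In particular it always holds if $n=3$. The first example below has corank two.
\end{remark}

\section{Examples of branching without jumps, and of jumps without branching}\label{sec:examples}

\subsection{First example: rank two and step four}\label{sec:first}

Let $n\ge4$ and $12<m<20$. On $\R^n$ consider the frame \eqref{eq:chart}, where $f$ consists of the first $n-2$ of the functions
\begin{equation}\label{eq:model}
f_1=y,\quad f_2=\frac{t^2y^2}2+\frac{y^3}3-m\,t\,y\,z_1+t^2y\,z_2,\quad f_3=y^2,\quad f_j=y^j\ \ (j\ge4).
\end{equation}
The brackets $\operatorname{ad}_X^jY$, $j\ge1$, span the $z$-directions at every point, and $j\le3$ suffices if $n\le5$. The chart is adapted to the $t$-axis $\gamma$, and $b=(1,0,\dots,0)^{\mathsf T}$. For the lift $dz_2$ we find
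\[
B\equiv0,\qquad\ell(t)=t^2,\qquad a(t)=(-mt,t^2,0,\dots,0).
\]
So $\ell$ has a double zero whose ratio is the given number $m$, and $2<\beta<3$.

Take $n=5$ and declare $X,Y$ orthonormal. The structure is polynomial, of step four. The lift $dz_3$ has $\ell\equiv2$, so $\gamma$ is a regular abnormal geodesic. It is analytic and therefore has no jumps. By Theorem~\ref{thm:main}(iii), it branches at the origin into non-smooth geodesics.

This behavior survives perturbations.

\begin{theorem}\label{thm:open}
For every $n\ge4$ there is a nonempty set of bracket-generating rank-two distributions on $\R^n$, open in the Whitney $C^\infty$ topology, with the following property. For every metric, some geodesic has a one-parameter family of branches which are $C^2$ and not $C^3$.
\end{theorem}

\begin{proof}
A distribution close to \eqref{eq:model} is bracket-generating and has a frame close to $X,Y$. Straighten the first field by its flow from $\{y=0\}$, and normalize the second as in Section~\ref{sec:regular}. Near the origin we obtain a frame \eqref{eq:chart} in which $f$ is as close to \eqref{eq:model} as we wish, in any fixed $C^k$ norm. The condition $f(t,0,z)=0$ may be lost.

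We introduce seven small parameters $(t_0,k_0,k_1,k_2,\zeta_1,\zeta_2,\pi)$. Put $y(t)=k_0+k_1t+k_2t^2$, and solve \eqref{eq:zp} with $z(0)=(\zeta_1,\zeta_2,0,\dots,0)$ and $p(0)=(\pi,1,0,\dots,0)$. Let $B=pf_y$ and $\ell=pf_{yy}$ along this solution, and consider the seven equations
\begin{equation}\label{eq:seven}
B(t_0)=B'(t_0)=\dots=B^{(4)}(t_0)=0,\qquad\ell(t_0)=\ell'(t_0)=0.
\end{equation}
For the model \eqref{eq:model} they hold when all the parameters vanish. To first order in the parameters we have $z_1=\zeta_1+\int_0^ty$, $z_2=\zeta_2$ and $p_1=\pi+m\int_0^t\sigma y\,d\sigma$. Hence, to first order,
\begin{gather*}
B(t)=\pi-m\zeta_1t+\Big(\zeta_2+\big(1-\tfrac m2\big)k_0\Big)t^2+\big(1-\tfrac m6\big)k_1t^3+\big(1-\tfrac m{12}\big)k_2t^4,\\
\ell(t_0)=2k_0,\qquad\ell'(t_0)=2t_0+2k_1.
\end{gather*}
Since $m\ne6,12$, the linearization of \eqref{eq:seven} is invertible. So \eqref{eq:seven} has a solution close to zero for every $f$ close to the model.

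For this solution, replace $t$ by $t-t_0$ and $y$ by $y-y(t)$, and straighten the flow of $z'=f(t,y(t),z)$. We get a chart adapted to the curve $(t,y(t),z(t))$, close to the original chart. The frame becomes $X$, $Y+y'(t)X$, which leaves $[X,Y]$ and $[X,[X,Y]]$ unchanged. Thus $B$ and $\ell$ are the functions of Section~\ref{sec:regular} for the new chart. By continuity $b(0)\ne0$, the zero of $\ell$ is double, and its ratio lies in $(12,20)$. Hence $2<\beta<3$. Since $B=O(t^5)$, Proposition~\ref{prop:family} applies with $\beta'=3$. The graphs of $y_c$, $c\ne0$, are branches of the graph of $y_0$. They are not $C^3$ because $\beta<3$.
\end{proof}

\subsection{Second example: step three, and Carnot groups}\label{sec:second}

For $j=1,2$ let $F_j=t^{2j}y^2+k_j(t)z^2$, where $k_1=20$ and $k_2=1+2t$. Let $\varphi_j(t)=0$ for $t\le0$, and $\varphi_1(t)=t^4$, $\varphi_2(t)=e^{-1/t}$ for $t>0$. Then
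\begin{equation}\label{eq:EL}
(t^{2j}\varphi_j')'=k_j\varphi_j.
\end{equation}
We consider Lipschitz curves $(t,x,y,z)$ satisfying $dz=y\,dt$, and we measure them by the Euclidean length of $(t,x,y)$. The following result is proved in Section~\ref{sec:euclid}.

\begin{proposition}\label{prop:euclid}
Let $c\in\R$. Let $\Gamma(t)=(t,\bar x(t),\bar y(t),\bar z(t))$, with $\bar y=\bar z'$, be one of the curves below, taken with the indicated $1$-forms:
\begin{itemize}
\item[(A$_j$)] $\bar x=0$, $\bar z=c\varphi_j$, with the form $(x^2+F_j)\,dt$, for $j=1,2$;
\item[(B)] $\bar x=t^2$, $\bar z=c\varphi_1$, with the forms
\[
\omega_1=(x^2-2t^2x)\,dt,\qquad\omega_2=-7xy^2\,dt+(4ty^2-20yz)\,dx;
\]
\item[(C)] $\bar x=0$, $\bar z=t^4/4$, with the form $\big(x^2+(y-t^3)^2\big)\,dt$.
\end{itemize}
For small $\varepsilon$, the arc $\Gamma|_{[-\varepsilon,\varepsilon]}$ is the shortest among the curves with the same endpoints and the same integrals of these forms. In case \textup{(C)} no endpoint condition on $z$ is needed.
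\end{proposition}

On $\R^5$, the orthonormal frame
\begin{equation}\label{eq:step3}
\partial_x,\qquad\partial_y,\qquad\partial_t+y\,\partial_z+(x^2+F_j)\,\partial_\zeta
\end{equation}
defines a polynomial structure of \emph{rank three and step three}. By case (A$_j$), the $t$-axis branches at the origin into the horizontal lifts of the curves with $c\ne0$. For $j=1$ these branches are $C^2$ and not $C^3$. For $j=2$ they are $C^\infty$, so even smooth geodesics can branch in a real-analytic manifold.

Next, let $\mathbb F_{r,s}$ be the free Carnot group of rank $r$ and step $s$. If two horizontal curves of $\mathbb F_{r,s}$ have the same endpoints, their projections to $\R^r$ have the same iterated integrals up to order $s$. Give weight $1$ to $t,x,y$ and to their differentials, and weight $2$ to $z$. For curves with a given initial point, the integral of a polynomial $1$-form of weight at most $s$ is a fixed linear combination of those iterated integrals.

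The form $F_1\,dt$ has weight five, and $\omega_1,\omega_2$ have weight at most four. By case (A$_1$), restricted to $x=0$, and by case (B), the horizontal lifts of
\begin{equation}\label{eq:carnot}
(t,\,c\,t_+^3)\ \text{ to }\ \mathbb F_{2,5},\qquad\text{and of}\qquad(t,\,t^2,\,c\,t_+^3)\ \text{ to }\ \mathbb F_{3,4}
\end{equation}
are length-minimizing near $t=0$, for every $c\in\R$. In both groups the analytic geodesic with $c=0$ branches into geodesics that are not $C^3$.

\begin{remark}
The first family in \eqref{eq:carnot} is a simpler, more regular variant of the example of \cite{CLN}. By left invariance it shows that a horizontal line of $\mathbb F_{2,5}$, which is regular abnormal, branches at every time. Non-smooth curves of $\mathbb F_{3,4}$ satisfying the Goh condition were already exhibited in \cite{LLMV}; the point of the second family is that it minimizes length.
\end{remark}

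\subsection{Third example: jumps without branching}\label{sec:third}

Consider a distribution $dz_i=\omega_i$, where the $\omega_i$ are $1$-forms on a Euclidean space, with the metric pulled back from that space. By \eqref{eq:mult}, multipliers correspond to constants $(p,\nu)$ with the following property: $\nu$ times the curvature vector of the projected curve equals, up to sign, the contraction of $\Omega=\sum p_i\,d\omega_i$ with its velocity. The Goh condition says that $\Omega$ vanishes at the points of the curve.

Put $w=y-t^3$. In both structures below, $\gamma$ is a short arc around $t=0$ of the lift of the plane cubic $w=0$.

\smallskip
\emph{Rank three and step three.} On $\R^3$ take
\[
\omega_1=(x^2+w^2)\,dt,\qquad\omega_2=(x+\varphi_2(t))\,dw.
\]
The curve $\gamma$, which lies over $x=w=0$, is a geodesic by case (C) of Proposition~\ref{prop:euclid}. Along it the contraction of $\Omega$ is a nonvanishing multiple of $p_2\varphi_2'\,dw$. For $t\le0$ we must therefore have $\nu=0$, while $p$ is arbitrary. Continuing past $t=0$ forces $p_2=0$, so there is a jump.

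A branch at that time would be strictly abnormal, so by (P2) some $\Omega$ with $p\neq0$ would vanish along it. The coefficient of $dx\wedge dw$ gives $p_2=0$, and then $x=w=0$. So $\gamma$ does not branch.

\smallskip
\emph{Rank two and step four.} On $\R^2$ take
\[
\omega_1=w\,dt,\qquad\omega_2=\Big(\frac{t^2w^2}2+\frac{w^3}3\Big)dt,\qquad\omega_3=\Big(\frac{tw^2}2+\varphi_2(t)w\Big)dt.
\]
The chart $(t,w,z)$ is adapted to $\gamma$. The brackets $[X,Y]$, $\operatorname{ad}_X^3Y$ and $[Y,[X,[X,Y]]]$ span the $z$-directions. By Theorem~\ref{thm:opt} with $S=z_2$, the curve $\gamma$ is a geodesic. Here $\Omega=P\,dw\wedge dt$, where
\[
P=p_1+p_2(t^2w+w^2)+p_3(tw+\varphi_2(t)).
\]
The curvature of the cubic is not constant, so the multipliers for $t\le0$ are given by $\nu=p_1=0$. Continuing past $t=0$ forces $p_3=0$, and again there is a jump.

By (P2), a branch would lie over $\{P=0\}$, for some $p\ne0$ with $p_1=0$, and $\dot t\,P_w$ would not change sign along it. If $p_3\ne0$, the origin is a nondegenerate saddle of $P$, and $\{P=0\}$ consists locally of two transversal arcs. A geodesic does not retrace an arc and has no corners. So the branch follows the arc tangent to the $t$-axis, on which $P_w=p_3t+O(t^2)$ changes sign. If $p_3=0$, then by (P4) the branch passes from $\{w=0,\ t<0\}$ to $\{w=-t^2,\ t>0\}$. On these arcs $P_w$ equals $p_2t^2$ and $-p_2t^2$ respectively. Both cases are impossible, so $\gamma$ does not branch.

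\section{The sharp range of ranks and steps}\label{sec:range}

We now consider arbitrary geodesics. Fix integers $r\ge2$ and $s\ge1$.

\begin{theorem}\label{thm:manifolds}
For the class of smooth sub-Riemannian manifolds of rank $r$ and step at most $s$, the following are equivalent:
\begin{itemize}
\item[(a)] $s\le2$, or $(r,s)=(2,3)$;
\item[(b)] every branching time of a geodesic is a jump;
\item[(c)] every jump of a geodesic is a branching time;
\item[(d)] every geodesic is $C^\infty$;
\item[(e)] in the real-analytic members of the class, no geodesic branches.
\end{itemize}
\end{theorem}

\begin{proof}
If $s\le2$, then $\Delta_2^\perp=0$ and geodesics are locally normal, by (P2). If $(r,s)=(2,3)$, then $\Delta_3^\perp=0$ and geodesics are locally normal or regular abnormal, by (P3). In both cases they are smooth, and they are analytic if the structure is. This gives (d) and (e), and Lemma~\ref{lem:basic} gives (b) and (c).

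If (a) fails, then either $r=2$ and $s\ge4$, or $r\ge3$ and $s\ge3$. For $r=2$, Section~\ref{sec:first} disproves (b), (d) and (e). For $r=3$, so does \eqref{eq:step3} with $j=1$. Section~\ref{sec:third} disproves (c) for both ranks. For $r>3$, take the product of the rank-three examples with $\R^{r-3}$. The Euclidean component of a geodesic has constant velocity, so $(\gamma,0)$ has the same branches and the same multipliers as $\gamma$.
\end{proof}

\begin{theorem}\label{thm:carnot}
For the class of sub-Riemannian Carnot groups of rank $r$ and step at most $s$, the following are equivalent:
\begin{itemize}
\item[(a)] $s\le3$, or $(r,s)=(2,4)$;
\item[(b)] the branching times of every geodesic are exactly its jumps;
\item[(c)] every geodesic is $C^\infty$;
\item[(d)] no geodesic branches.
\end{itemize}
\end{theorem}

\begin{proof}
If (a) fails, the class contains $\mathbb F_{2,5}$ or $\mathbb F_{3,4}\times\R^{r-3}$. The curves \eqref{eq:carnot} then disprove (b), (c) and (d).

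Assume (a). It suffices to show that length minimizers are real-analytic, since then they have neither jumps nor branches. We recall the known arguments \cite{TY,LLMV,LM}. Normal minimizers are analytic, so consider a strictly abnormal one, starting at the identity, with a lift $\lambda$ in $\Delta_2^\perp$.

If $s\le3$, the functions $h_{kij}$ are constant along $\lambda$, and they are not all zero because $\lambda\ne0$. Since $\sum_ku_kh_{kij}=\dot h_{ij}=0$, the control takes values in a hyperplane. The curve is then a minimizer in a Carnot subgroup of smaller rank, and we conclude by induction on the rank.

If $(r,s)=(2,4)$, the functions $h_{ij12}$ are constant along $\lambda$ and symmetric in $i,j$. With $x(t)=\int_0^tu$, we get
\[
0=h_{12}(\lambda(t))=\sum_ih_{i12}(\lambda(0))\,x_i(t)+\frac12\sum_{i,j}h_{ij12}\,x_i(t)x_j(t).
\]
This polynomial in $x$ is nonzero. Locally its zero set is a point, an analytic arc, or two transversal lines. A minimizer does not retrace an arc and has no corners, so $x(t)$ is the arclength parametrization of an analytic arc.
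\end{proof}

\section{Optimality of short arcs}\label{sec:opt}

It remains to prove Proposition~\ref{prop:euclid} and the following criterion. The proofs use no result from Sections~\ref{sec:regular}--\ref{sec:range}.

\begin{theorem}\label{thm:opt}
Let $\Delta$ be spanned by \eqref{eq:chart}, with $f_y(0)\ne0$, and let $g$ be any metric on $\Delta$. Let $\Gamma(t)=(t,\bar y(t),\bar z(t))$ be a $C^2$ horizontal curve through the origin, and put $w=y-\bar y(t)$, $Z=z-\bar z(t)$. Suppose that there are constants $c_1,C>0$ and a $C^1$ function $S(t,z)$, vanishing along $\Gamma$, such that near the origin
\begin{equation}\label{eq:S}
c_1t^2w^2-C|w|^3\le YS\le C(w^2+|Z|^2).
\end{equation}
Then, for small $\varepsilon$, the arc $\Gamma|_{[-\varepsilon,\varepsilon]}$ is the unique length minimizer between its endpoints, up to reparametrization.
\end{theorem}

\subsection{Estimates for competitors}

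The following notation serves for both proofs. Let $\eta$ be a competitor of $\Gamma|_{[-\varepsilon,\varepsilon]}$ whose length $L(\eta)$ does not exceed the length $L(\Gamma)$ of that arc. Then $\eta$ has length $O(\varepsilon)$ and stays within $O(\varepsilon)$ of the origin. From now on $s$ is the arclength of $\eta$, and a dot denotes $d/ds$. Functions are evaluated along $\eta$, the norms $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ refer to $ds$, and $\int\phi\,dt$ means $\int\phi\,\dot t\,ds$. Constants do not depend on $\varepsilon$ or on $\eta$.

Let $u$ be the velocity of $\eta$ in the coordinates $(t,y)$, or $(t,x,y)$ in Proposition~\ref{prop:euclid}. Let $\bar u(t)$ be the unit tangent of $\Gamma$ in the same coordinates, with components $\bar u^t,\bar u^x,\bar u^y$. Using the Euclidean norm, set
\[
\alpha=\int|u-\bar u(t)|^2\,ds\le C\varepsilon.
\]
We have to show that $\alpha=0$.

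The deviations $w=y-\bar y(t)$ and $Z=z-\bar z(t)$ vanish at the endpoints of $\eta$. They satisfy $|\dot w|\le C|u-\bar u|$ and $|\dot Z|\le C(|w|+|Z|)$. Hence
\begin{equation}\label{eq:dev}
\|\dot w\|_2^2\le C\alpha,\qquad\|w\|_\infty^2\le C\varepsilon\alpha,\qquad\|Z\|_\infty\le C\|w\|_1\le C\varepsilon\|w\|_\infty.
\end{equation}
The first two bounds also hold for $v=x-\bar x(t)$. (In case (C) the variable $Z$ is not used.)

Choose $c_0>0$ with $\bar u^t\ge2c_0$ near the origin. The set where $\dot t<c_0$ has measure at most $C\alpha$. So for every function $\phi\ge0$,
\begin{equation}\label{eq:back}
c_0\int\phi\,ds\le\int\phi\,dt+C\alpha\|\phi\|_\infty.
\end{equation}

\subsection{Proof of Theorem \ref{thm:opt}}

We prove two opposite inequalities between $\alpha$ and $\|w\|_1$.

\smallskip
\emph{Step 1: $\alpha\le o(1)\|w\|_1$ as $\varepsilon\to0$.}

Let $\mathfrak n(q,u)$ be the norm of the horizontal vector at $q$ with $(t,y)$-components $u$. Let $\vartheta(t)=\vartheta_0\,dt+\vartheta_1\,dy$ be the covector dual to $\bar u(t)$ for the metric at $\Gamma(t)$. It is $C^1$ in $t$, and $\vartheta(u)=\dot t/\bar u^t+\vartheta_1\dot w$. Hence
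\begin{equation}\label{eq:calib}
\int\vartheta(u)\,ds=L(\Gamma)-\int\vartheta_1'\,w\,dt.
\end{equation}
Since $\eta$ has unit speed,
\begin{align*}
1&=\mathfrak n(\Gamma(t),u)+\mathfrak n_y(\Gamma(t),u)\,w+O(w^2+|Z|),\\
\mathfrak n_y(\Gamma(t),u)&=\mathfrak n_y(\Gamma(t),\bar u)\,\dot t/\bar u^t+O(|u-\bar u|).
\end{align*}
In particular $\mathfrak n:=\mathfrak n(\Gamma(t),u)=1+O(|w|+|Z|)$. Therefore, for some $c_2>0$,
\[
\mathfrak n-\vartheta(u)=\frac{\mathfrak n}2\,\Big|\frac u{\mathfrak n}-\bar u\Big|_g^2\ge2c_2|u-\bar u|^2-C(w^2+|Z|^2).
\]
We combine these relations, absorb the term $|w||u-\bar u|$ by Young's inequality, and integrate. By \eqref{eq:calib} and \eqref{eq:dev},
\begin{equation}\label{eq:length}
0\ge L(\eta)-L(\Gamma)\ge c_2\alpha+\int\kappa(t)\,w\,dt-C\varepsilon\|w\|_1,
\end{equation}
where $\kappa=\mathfrak n_y(\Gamma,\bar u)/\bar u^t-\vartheta_1'$ is continuous. As $Z$ vanishes at both ends,
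\[
0=\int\big(f(t,y,z)-f(t,\bar y,\bar z)\big)\,dt=f_y(0)\int w\,dt+O(\varepsilon\|w\|_1).
\]
Since $f_y(0)\ne0$, we get $\int\kappa(0)w\,dt=O(\varepsilon\|w\|_1)$. Also $\kappa(t)-\kappa(0)=o(1)$ along $\eta$. Step 1 now follows from \eqref{eq:length}.

\smallskip
\emph{Step 2: $\|w\|_1\le C\alpha$.}

Put $W=\|w\|_\infty$. We may assume $W>0$, and hence $\alpha>0$. Since $S$ does not depend on $y$ and vanishes at the endpoints, $\int YS\,dt=0$. We apply \eqref{eq:back} to $\phi=YS+C|w|^3$. By \eqref{eq:S} and \eqref{eq:dev},
\[
\int t^2w^2\,ds\le C\int|w|^3\,ds+C\alpha W^2.
\]
Choose the origin of $s$ at a point where $t=0$. Then $|t|\ge c_0|s|-C\alpha$, so $s^2\le C(t^2+\alpha^2)$. Hence
\[
I:=\int s^2w^2\,ds\le C_1\int|w|^3\,ds+C\alpha W^2.
\]
Splitting the integral at $|s|=\rho$, we have $\int|w|^3\,ds\le2\rho W^3+W\rho^{-2}I$. The choice $\rho^2=2C_1W$ gives
\begin{equation}\label{eq:upper}
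I\le C\big(W^{7/2}+\alpha W^2\big).
\end{equation}

On the other hand, $w$ vanishes at the endpoints and $\|\dot w\|_2^2\le C\alpha$. So $|w|\ge W/2$ on an interval of length at least $W^2/(C\alpha)$, and $I\ge W^8/(C\alpha^3)$. Comparing with \eqref{eq:upper}, either $W^{9/2}\le C\alpha^3$ or $W^6\le C\alpha^4$. In both cases
\[
W\le C\alpha^{2/3},\qquad\text{and so}\qquad I\le C\alpha^{7/3}.
\]
Finally, the Cauchy--Schwarz inequality gives $\|w\|_1\le2\rho W+(2I/\rho)^{1/2}$ for every $\rho>0$. Taking $\rho=\alpha^{1/3}$ proves Step 2.

\smallskip
The two steps give $\alpha\le o(1)\alpha$. Thus $\alpha=0$ for small $\varepsilon$, and $\eta$ is the arclength parametrization of $\Gamma|_{[-\varepsilon,\varepsilon]}$. \qed

\subsection{Proof of Proposition \ref{prop:euclid}}\label{sec:euclid}

Put $j=1$ in cases (B) and (C). In all cases $|\bar y'|+|\bar y''|\le C|t|^j$, and so $|(\bar u^y)'|\le C|t|^j$. Since the metric is Euclidean, $|u-\bar u|^2=2-2\,u\cdot\bar u$. Integrating by parts as in \eqref{eq:calib},
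\[
\frac\alpha2=L(\eta)-L(\Gamma)+\int\big((\bar u^x)'v+(\bar u^y)'w\big)\,dt\le C\varepsilon^{1/2}\Big(\int(v^2+t^{2j}w^2)\,ds\Big)^{1/2}.
\]
It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\int(v^2+t^{2j}w^2)\,ds\le C\alpha^2,
\end{equation}
for then $\alpha\le C\varepsilon^{1/2}\alpha$.

\smallskip
\emph{Case} (C). The constraint is $\int(v^2+w^2)\,dt=0$. So \eqref{eq:goal} follows from \eqref{eq:back} and \eqref{eq:dev}.

\smallskip
\emph{Case} (A$_j$). We have $dZ=w\,dt$. By \eqref{eq:EL},
\begin{equation}\label{eq:square}
\big(F_j(t,y,z)-F_j(t,\bar y,\bar z)\big)\,dt=(t^{2j}w^2+k_jZ^2)\,dt+d\big(2t^{2j}\bar yZ\big).
\end{equation}
The constraint thus reads $\int(v^2+t^{2j}w^2+k_jZ^2)\,dt=0$. Since $k_j>0$ near $0$, we conclude again by \eqref{eq:back} and \eqref{eq:dev}.

\smallskip
\emph{Case} (B). Since $\omega_1=(v^2-t^4)\,dt$, the first constraint is $\int v^2\,dt=0$. By \eqref{eq:back},
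\[
\|v\|_2^2\le C\alpha\|v\|_\infty^2\le C\alpha\|v\|_2\|\dot v\|_2,\qquad\text{so that}\qquad\|v\|_2\le C\alpha^{3/2}.
\]
Put $R=4ty^2-20yz$ and $\bar R(t)=R(t,\bar y,\bar z)$. Then $\bar R=-16c^2t_+^7$, and therefore $7\bar y^2\,dt+d\bar R=0$. Substituting $x=t^2+v$ and using $dz=y\,dt$, we find
\[
\omega_2=F_1\,dt-d(20tz^2)-7vy^2\,dt+R\,dv.
\]
By \eqref{eq:square} and an integration by parts, the second constraint becomes
\[
\int(t^2w^2+20Z^2)\,dt=\int v\,(7y^2\,dt+dR)=\int v\,\big(7(y^2-\bar y^2)\,dt+d(R-\bar R)\big).
\]
Now $R-\bar R=4t(2\bar yw+w^2)-20(\bar yZ+\bar zw+wZ)$. Its derivative in $s$ is bounded by $C(|w|+|Z|+|\dot w|)$. By \eqref{eq:dev}, the last integral is at most $C\|v\|_2\,\alpha^{1/2}\le C\alpha^2$. Applying \eqref{eq:back} to $t^2w^2+20Z^2$, we obtain $\int t^2w^2\,ds\le C\alpha^2$. Together with $\|v\|_2^2\le C\alpha^3$, this proves \eqref{eq:goal}. \qed

\end{document}
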